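\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Symmetry And the Complete List of Partial Synchronization Patterns on Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A partial synchronous (PaS) state exists when the coupling satisfies an equal-degree condition, which is weaker than symmetry. We determine how much weaker it is on chains and rings. For every connected, undirected, translation-invariant coupling of finite range, we prove that all but finitely many PaS patterns come from symmetry. For the standard coupling to the $r$ nearest neighbors on each side, we list all patterns, for every range and every number of clusters. This solves the classification problem for perfect colorings of circulant graphs with consecutive distances. It gives an arithmetic criterion for symmetry to be necessary on a ring. The same proof classifies the patterns for consecutive odd distances, and shows that a conjecture of Parshina and Lisitsyna holds exactly when the number of distances is a power of two.
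\end{abstract}

\maketitle

A network of identical subsystems can split into clusters whose members move in unison. This is Partial Synchronization (PaS). The coupling structure decides which splittings are possible, and one has to know them before asking which are stable. Yet the list has remained unknown even for a ring in which each subsystem is coupled to its $r$ nearest neighbors on either side.

We consider the chain
\begin{equation}
\mathbf{x}^n_{t+1}=\mathbf{f}(\mathbf{x}^n_t)+\varepsilon\Gamma\sum_{j=-r}^{r}w_j
\big[\mathbf{f}(\mathbf{x}^{n+j}_t)-\mathbf{f}(\mathbf{x}^n_t)\big],
\label{map}
\end{equation}
where $n\in\mathbb{Z}$, $\varepsilon$ is the coupling strength and $\Gamma$ is the inner coupling matrix. The weights $w_j=w_{-j}$ are real, and $w_r\neq0$. The chain is connected, so the $j$ with $w_j\neq0$ have greatest common divisor $1$. The value of $w_0$ is immaterial. A \emph{pattern} is a partition of $\mathbb{Z}$ into finitely many clusters, and the integer $c(n)$ labels the cluster of site $n$. The patterns of a ring of $N$ sites are those with period $N$. Throughout, a period need not be the least one.

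Let $V$ be the space of complex functions on $\mathbb{Z}$ that are constant on each cluster. The pattern gives an invariant subspace of Eq.~(\ref{map}) for all $\mathbf{f}$, $\varepsilon$, $\Gamma$ exactly when
\begin{equation}
BV\subset V,\qquad (Bg)(n)=\sum_j w_j\,g(n+j).
\label{adm}
\end{equation}
We then call it \emph{admissible}. Eq.~(\ref{adm}) is the equal-degree condition of Ao, Qi, Shao and Yang \cite{ao}. Its solutions are also called balanced colorings \cite{sgp}, equitable partitions or perfect colorings. A pattern is \emph{symmetric} if its clusters are the orbits of a group of translations and reflections. Symmetric patterns are admissible, and the other admissible patterns are called \emph{exotic} \cite{exotic}.

The main result of Ref.~\cite{ao} is that symmetry is sufficient for PaS but not necessary. Eq.~(\ref{adm}) tests a given pattern, but does not tell us which patterns pass. For the distances $1,2,\dots,r$ this has been studied in graph theory. Parshina found the patterns with two clusters \cite{p14}. She conjectured that every exotic pattern has period $2r$, $2r+1$ or $2r+2$, and this was confirmed for $r=2$ \cite{lp17}. Plaksina and Shcherbina then found counterexamples \cite{ps21}. More recently, Lisitsyna and Avgustinovich described the patterns with at least $3r+3$ clusters \cite{la24}. To our knowledge, the range from $3$ to $3r+2$ clusters has remained open. For the odd distances $1,3,\dots,2k-1$, Parshina and Lisitsyna conjectured that every exotic pattern has period $4k-2$, $4k$ or $4k+2$, and proved this for two clusters \cite{pl20}.

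An example shows what has to be captured. Take the distances $1,3,5$ and repeat the word
\begin{equation}
a121\;b343\;c121\;a343\;b121\;c343 .
\label{example}
\end{equation}
A site labeled $1$ has the neighbors $a,b,c,2,4,4$. A site labeled $3$ has $a,b,c,2,2,4$. Every other site has $1,1,1,3,3,3$. So the pattern is admissible. It is exotic, since some sites labeled $1$ are next to an $a$ and others are not. Its least period is $24$, which already contradicts the conjecture of Ref.~\cite{pl20}.

In this Letter we prove that every chain (\ref{map}) has only finitely many exotic patterns, and we solve both classification problems. The idea is to use together two properties of $V$: it is invariant under $B$, and it is closed under pointwise multiplication. Two classical theorems on roots of unity are quoted, and everything else is proved.

We first recall two known facts (see Ref.~\cite{pl20}). Put $(Tg)(n)=g(n+1)$ and $U=T+T^{-1}$.

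\emph{Admissible patterns are periodic.} Let $\mathbf{e}(n)$ be the unit vector indexed by $c(n)$. By Eq.~(\ref{adm}), $\sum_jw_j\mathbf{e}(n+j)$ depends only on $c(n)$. Since $w_{\pm r}\ne0$, any $2r$ consecutive labels determine both the next label and the preceding one. There are finitely many such words, so $c$ is periodic.

\emph{A pattern is symmetric if and only if $UV\subset V$.} The condition is necessary because $U$ commutes with translations and reflections. If it holds, $c(n)$ determines the unordered pair $\{c(n-1),c(n+1)\}$. Given $c(n)=c(n')$, choose $\sigma=\pm1$ with $c(n+1)=c(n'+\sigma)$. Induction gives $c(n+j)=c(n'+\sigma j)$ for all $j$. Thus a translation or reflection preserving $c$ takes $n$ to $n'$.

Now fix an admissible pattern of period $N$, and work in the space of $N$-periodic functions. Let $\mu_N$ be the group of $N$th roots of unity. The functions $\chi_z(n)=z^n$, $z\in\mu_N$, form an orthogonal basis, and
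\begin{equation}
B\chi_z=\lambda(z)\chi_z,\qquad \lambda(z)=\sum_jw_jz^j=\lambda(1/z).
\end{equation}
Let $\Pi_z$ be the orthogonal projection onto the span of $\chi_z$ and $\chi_{1/z}$. We use three terms.
\begin{itemize}
\item $z\in\mu_N$ is a \emph{frequency} of the pattern if $\Pi_zV\ne0$.
\item $z\in\mu_N$ is \emph{free} if $\Pi_zV\subset V$, and \emph{bound} otherwise.
\item A root of unity $z$ is \emph{degenerate} if $\lambda(z)=\lambda(z')$ for some root of unity $z'\neq z^{\pm1}$.
\end{itemize}
The spectral projections of $B$ are polynomials in $B$, so they preserve $V$. Each is a sum of projections $\Pi_z$. Hence \emph{every bound root $x$ has a bound partner $x'\ne x^{\pm1}$ with $\lambda(x')=\lambda(x)$}. In particular, bound roots are degenerate. Also, $U$ is a linear combination of the $\Pi_z$, so \emph{every exotic pattern has a bound root}.

The gap between symmetry and PaS is described by two questions.

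\medskip
Question A: How many exotic patterns can a chain have?

\medskip
\noindent\textbf{Theorem A.} \emph{For every coupling in Eq.~(\ref{map}) there is an integer $L$ such that all exotic patterns have period $L$. Hence they are finite in number, and on a ring of size coprime to $L$ every admissible pattern is symmetric.}

\medskip
The key step is the following.

\medskip
\noindent\textbf{Lemma 1.} \emph{Suppose the pattern has a nondegenerate frequency $\zeta$ of order $q$, and let $x$ be bound. Then for every $\eta\in\mu_q$,}
\begin{equation}
x\eta\ \text{is bound}\quad\text{or}\quad\lambda(x\eta^2)=\lambda(x).
\label{star}
\end{equation}

\emph{Proof.} Write $\zeta=e^{i\theta}$. The space $\Pi_\zeta V$ is nonzero, lies in $V$ and is closed under complex conjugation. So $V$ contains $\cos(\theta n+\phi)$ for some real $\phi$. Applying Chebyshev polynomials, it contains $\cos(j\theta n+j\phi)$ for every $j$. Thus it contains a function $a\chi_\eta+\bar a\chi_{1/\eta}$ with $|a|=1$. Multiplication by this function is a self-adjoint operator $G$ that preserves $V$.

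Suppose that $y=x\eta$ is free and $\lambda(x\eta^2)\ne\lambda(x)$. Let $E$ be the spectral projection of $B$ for $\lambda(x)$. Then
\[
EG\chi_y=\bar a\chi_x,\qquad EG\chi_{1/y}=a\chi_{1/x}.
\]
So $EG\Pi_y$ has the same range as $\Pi_x$. The same is true of the self-adjoint operator
\[
K=(EG\Pi_y)(EG\Pi_y)^*=EG\Pi_yGE.
\]
Therefore $\Pi_x$ is a polynomial in $K$. Every factor of $K$ preserves $V$, so $x$ is free, a contradiction. $\square$

\medskip
\emph{Proof of Theorem A.} We use the theorem of Ihara, Serre and Tate \cite{lang}: an irreducible curve in $(\mathbb{C}^*)^2$ that contains infinitely many pairs of roots of unity has the form $\{(a\tau^p,b\tau^{p'}):\tau\in\mathbb{C}^*\}$, with coprime integers $p,p'$.

Suppose such a curve is a component of $\lambda(z)=\lambda(z')$. Comparing degrees in $\tau$ gives $|p|=|p'|=1$. The curve is therefore $z'=\omega z^{\pm1}$, where $\lambda(\omega z)=\lambda(z)$ identically. Then $\omega^j=1$ whenever $w_j\neq0$, and connectedness gives $\omega=1$. It follows that the set $D$ of degenerate roots is finite.

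An exotic pattern has a bound root $x\in D$. Let $\zeta\notin D$ be a frequency of order $q$. By Eq.~(\ref{star}), each $\eta\in\mu_q$ satisfies $x\eta\in D$ or $x\eta^2\in D$, so $q\le3|D|$. We may thus take for $L$ the least common multiple of $1,\dots,3|D|$ and the orders of the elements of $D$. $\square$

\medskip
Question B: Which patterns occur when the coupling is uniform?

\medskip
We treat both problems at once. Let $s\in\{1,2\}$, with $r$ odd if $s=2$. Put
\begin{equation}
w_j=1\quad\text{for } j=-r,\,-r+s,\,\dots,\,r,
\label{uniform}
\end{equation}
and $w_j=0$ otherwise. Thus $s=1$ gives the distances $1,2,\dots,r$, and $s=2$ gives $1,3,\dots,r$. Set
\[
M=2r+s.
\]
For $s=2$, the \emph{parity condition} says that either every cluster lies in one parity class, or every cluster has equally many even and odd sites in an even period. For $s=1$ it imposes nothing.

\medskip
\noindent\textbf{Theorem B.} \emph{A pattern is admissible for the coupling (\ref{uniform}) if and only if it is of one of the following types.}

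\textsl{\textbf{P1}}: \emph{It is symmetric.}

\textsl{\textbf{P2}}: \emph{It has period $M$ and satisfies the parity condition.}

\textsl{\textbf{P3}}: \emph{It has period $2h$ with $h\in\{r,r+s\}$, translation by $h$ permutes its clusters, and it satisfies the parity condition.}

\textsl{\textbf{P4}}: \emph{For some integer $b$ and some divisor $d>1$ of $M$ with $M/d$ odd, each nonzero level set of}
\[
n\mapsto\sin\frac{\pi(n-b)}{d}
\]
\emph{is a cluster. The set of nodes $Z=b+d\mathbb{Z}$ is divided into clusters in an arbitrary $M$-periodic way.}

\medskip
The types may overlap. The constructions \textbf{P1}--\textbf{P3} are known \cite{lp17,pl20}, and by the theorem the examples of Ref.~\cite{ps21} belong to \textbf{P4}. The main assertion is that nothing else occurs. The word (\ref{example}) is of type \textbf{P4}, with $M=12$ and $d=4$.

We begin with the spectrum. Write $\{h,h'\}=\{r,r+s\}$, in either order, and $m=M/s\geq2$. The numbers $h$, $h'$ and $M=h+h'$ are pairwise coprime. The number $M$ is odd for $s=1$ and divisible by $4$ for $s=2$. Hence
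\begin{equation}
\mu_M\cap\mu_{2hh'}=\mu_s,\qquad \mu_{2M}\cap\mu_{2hh'}=\mu_2 .
\label{cap}
\end{equation}
Put
\[
Y=\mu_{2h}\cup\mu_{2h'},\qquad X=\mu_M\cup Y .
\]
We have $\lambda(1)=m$, and $\lambda(-z)=-\lambda(z)$ if $s=2$. For roots of unity outside $\mu_s$ we have $|\lambda|<m$. So the elements of $\mu_s$ are nondegenerate. For $\sigma=\pm1$, summing the geometric series gives
\begin{align}
z^r(z^s-1)\lambda(z)&=z^M-1,\label{zero}\\
z^r(z^s-1)(\lambda(z)-\sigma)&=(z^r-\sigma)(z^{r+s}+\sigma).\label{one}
\end{align}
Thus $\lambda=0$ exactly on $\mu_M\setminus\mu_s$, and $\lambda=\pm1$ exactly on $Y\setminus\mu_s$. On $\mu_{2h}\setminus\mu_s$ we have $\lambda(z)=z^h$ if $h=r$, and $\lambda(z)=-z^h$ if $h=r+s$. Therefore, on $2h$-periodic functions,
\begin{equation}
B=\pm T^h+\sum_{z\in\mu_s}\kappa_z\Pi_z
\label{shift}
\end{equation}
with constants $\kappa_z$.

The next lemma says that $0$ and $\pm1$ are the only degenerate values. For $s=1$ and large eigenvalues, nondegeneracy was shown in Ref.~\cite{ss}.

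\medskip
\noindent\textbf{Lemma 2.} \emph{Every degenerate root lies in $X\setminus\mu_s$.}

\medskip
\emph{Proof.} Let $z\notin X$ and $z'$ be roots of unity with $\lambda(z)=\lambda(z')$. Put $a=z^s$ and $b=z'^s$. By Eq.~(\ref{zero}),
\begin{equation}
|1-a^m|\,|1-b|=|1-a|\,|1-b^m|\neq0 .
\label{sines}
\end{equation}
Write $y\sim y'$ when $y'=y^{\pm1}$. Since $|\lambda(z)|\ne1$, we have $a^m\not\sim a$. It suffices to prove $a\sim b$. Indeed this gives $z'\sim z$, because for $s=2$ the alternative $z'\sim-z$ would change the sign of $\lambda$.

Equalities between two products of two sines were classified by Myerson \cite{my}. We derive what we need from W{\l}odarski's theorem \cite{wl}. Suppose four rational multiples of $\pi$ in $[0,\pi]$ have cosines summing to zero. The theorem states that, up to order and to replacing every angle $\alpha$ by $\pi-\alpha$, they are

(i) $\alpha,\ \pi-\alpha,\ \beta,\ \pi-\beta$; or

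(ii) $\gamma,\ \frac{2\pi}3-\gamma,\ \frac{2\pi}3+\gamma,\ \frac\pi2$; or

(iii) $\pi$ times one of the five quadruples in the table below.

Up to inversion and order, write the pair $\{a^m,b\}$ as $\{e^{2it_1},e^{2it_2}\}$ and the pair $\{a,b^m\}$ as $\{e^{2it_3},e^{2it_4}\}$. Here $0<t_2\le t_1\le\pi/2$ and $0<t_4\le t_3\le\pi/2$. Define
\begin{align*}
\alpha_1&=t_1-t_2,&\alpha_2&=\pi-t_1-t_2,\\
\alpha_3&=\pi-t_3+t_4,&\alpha_4&=t_3+t_4 .
\end{align*}
Eq.~(\ref{sines}) says that $\sum_j\cos\alpha_j=0$ and $\cos\alpha_1+\cos\alpha_2\ne0$. Up to inversion of their entries, our two pairs are
\begin{equation}
\{-e^{i(\alpha_1\pm\alpha_2)}\}\quad\text{and}\quad\{-e^{i(\alpha_3\pm\alpha_4)}\}.
\label{pairs}
\end{equation}
This description is unaffected by changing the sign of an angle, or by replacing every $\alpha_j$ by $\pi-\alpha_j$.

In case (i), $\{\alpha_3,\alpha_4\}=\{\pi-\alpha_1,\pi-\alpha_2\}$, so the two pairs agree. Since $a\not\sim a^m$, we get $a\sim b$.

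In case (ii), rename as $\gamma$ the angle paired with $\pi/2$. The other two angles are $\gamma\pm2\pi/3$, up to sign and modulo $2\pi$. The pairs are then $\{y^2,\omega\}$ and $\{y,-y\}$, where $y=ie^{i\gamma}$ and $\omega=e^{i\pi/3}$. After exchanging $a$ with $b$ and $y$ with $-y$ if necessary, we have $a\sim y$ and $b^m\sim-y$. There are two possibilities.

If $b\sim y^2$ and $a^m\sim\omega$, then $-y\sim a^{2m}\sim\omega^2$. So $y$ has order $6$ and $a^m\sim a$, which is excluded.

If $b\sim\omega$ and $a^m\sim y^2$, then $y\in\mu_6$ and $y^2\ne1$. Order $3$ would give $a^m\sim a$. So $y$ has order $6$, and $a\sim b$.

In case (iii), each quadruple splits into two pairs in three ways. The orders of the four roots (\ref{pairs}) are as follows, with repetitions omitted.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
\text{quadruple}&\text{orders}\\ \hline
\frac25,\frac45,\frac12,\frac13&(10,10\,|\,12,12),\ (15,15\,|\,20,20)\\
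0,\frac25,\frac45,\frac23&(10,10\,|\,30,30),\ (6,6\,|\,10,10)\\
\frac25,\frac7{15},\frac{13}{15},\frac13&(15,15\,|\,10,30),\ (15,15\,|\,6,10)\\
\frac45,\frac1{15},\frac{11}{15},\frac13&(15,15\,|\,10,30),\ (15,15\,|\,6,10)\\
\frac27,\frac47,\frac67,\frac13&(14,14\,|\,21,21)
\end{array}
\]
Each of the pairs $\{a^m,b\}$ and $\{a,b^m\}$ contains a power of an entry of the other. So some order to the right of a bar must divide an order to its left. This never happens, and case (iii) is impossible. $\square$

\medskip
\emph{Proof of Theorem B: the four types are admissible.} For \textbf{P1} this is clear. When $s=2$, the parity condition says that $\chi_{-1}\in V$ or $\Pi_{-1}V=0$, that is, $\Pi_{-1}V\subset V$. Every admissible pattern satisfies it, since $-1$ is nondegenerate. On $M$-periodic functions, $B$ is a combination of the $\Pi_z$ with $z\in\mu_s$. Hence the admissible patterns of period $M$ are exactly those in \textbf{P2}. By Eq.~(\ref{shift}), those of period $2h$ are exactly those in \textbf{P3}.

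For \textbf{P4}, let $S\subset V$ be the space of odd functions of $\sin[\pi(n-b)/d]$. It consists of all $g$ with
\[
g(b+j)=-g(b-j),\qquad g(n+d)=-g(n),
\]
so $BS\subset S$. Translation by $M$ changes the sign of the sine and fixes the clusters in $Z$. Each $g\in V$ is therefore the sum of $(g-T^Mg)/2\in S$ and an $M$-periodic function. The operator $B$ maps the latter to an $s$-periodic function. This lies in $V$, because for $s=2$ the number $d$ is even and each cluster lies in one parity class. Thus $BV\subset V$.

\medskip
\emph{The list is complete.} Take an exotic pattern. We must show that it has period $M$, $2h$ or $2h'$, or is of type \textbf{P4}. Step 1 handles patterns whose frequencies all lie in $X$, and Steps 2--4 handle the rest.

\medskip
\emph{Step 1. If all frequencies lie in $X$, the pattern has period $M$, $2h$ or $2h'$.}

Suppose there are frequencies $x\in\mu_M\setminus\mu_s$ and $y\in Y\setminus\mu_s$. Choose eigenfunctions $g_1,g_2\in V$ of $B$ whose expansions contain $\chi_x$ and $\chi_y$, respectively. If $\chi_{x'}$ occurs in $g_1$, $\chi_{y'}$ occurs in $g_2$ and $x'y'=xy$, then $y'/y\in\mu_s$ by Eq.~(\ref{cap}). Since $\lambda(y')=\lambda(y)\ne0$, this forces $y'=y$. So $\chi_{xy}$ occurs in $g_1g_2\in V$. But $xy\notin X$ by Eq.~(\ref{cap}), a contradiction. Hence the frequencies all lie in $\mu_M$, which gives period $M$, or they all lie in $Y$.

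In the second case every function in $V$ is the sum of a $2h$-periodic and a $2h'$-periodic function. On a parity class $n=n_0+2j$, the label function $c\in V$ thus has the form
\[
c=F(j\bmod h)+F'(j\bmod h'),
\]
and the two residues vary independently. The function $c^2\in V$ has this form too. Taking its mixed difference gives
\[
[F(j_1)-F(j_2)]\,[F'(j_3)-F'(j_4)]=0
\]
for all arguments. So on each parity class $c$ has period $2h$ or $2h'$.

If one period serves both classes, we are done. Otherwise $c$ has period $2h$ on one class $P$ and period $2h'$ on the other class $P'$. Choose the names so that $h'$ is odd. Write $c=g+g'$, with $g$ supported on $P$ and $g'$ on $P'$. Both $Bc\in V$ and $Bg$ have period $2h$ on $P$, and hence so does $Bg'$. By Eq.~(\ref{shift}), $Bg'$ is $\pm T^{h'}g'$ plus an $s$-periodic function. So $g'$ has period $2h$ on $P+h'=P'$, and $c$ has period $2h$.

\medskip
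From now on there is a frequency $\zeta\notin X$, of order $q$. By Lemma 2, Eq.~(\ref{star}) applies to it, and all bound roots lie in $X\setminus\mu_s$.

\medskip
\emph{Step 2. Every bound root lies in $\mu_M$.}

Otherwise some bound root $x$ has $\lambda(x)=\pm1$. Passing to its partner if necessary, we have $x\ne\pm1$. Say $x\in\mu_{2h}$, and put $u=x^{-M}\in\mu_{2h}$. By Eq.~(\ref{cap}), $u\ne\pm1$.

Let $\eta\in\mu_q\setminus\mu_{2h}$. If $x\eta$ is bound, it lies in $\mu_M$ or $\mu_{2h'}$. If $\lambda(x\eta^2)=\lambda(x)$, then Eq.~(\ref{one}) and $\eta^{2h}\neq1$ give $(x\eta^2)^{h'}=-x^h$. So Eq.~(\ref{star}) implies
\begin{equation}
\eta^M=u\quad\text{or}\quad\eta^{2h'}\in\{u^2,-u\}.
\label{u}
\end{equation}
Since $q\nmid2h$, some prime power $p^\nu$ divides $q$ but not $2h$. Eq.~(\ref{u}) holds for every $\eta$ of order $p^\nu$.

Suppose $p\nmid h$. An element of $p$-power order in $\mu_{2h}$ is then $\pm1$, and one in $\mu_h$ is $1$. But $\pm u\in\mu_{2h}\setminus\{\pm1\}$ and $u^2\in\mu_h\setminus\{1\}$, so Eq.~(\ref{u}) fails.

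Suppose $p\mid h$. Then $p\nmid Mh'$, so $\eta^M$ has order $p^\nu$ and is not in $\mu_{2h}$. For odd $p$ the same holds for $\eta^{2h'}$, and Eq.~(\ref{u}) fails again. For $p=2$ we have $\nu\ge3$, and $\eta^{2h'}$ runs through all roots of order $2^{\nu-1}$. These must lie in $\{u^2,-u\}$. Hence $\nu=3$ and $\{u^2,-u\}=\{i,-i\}$. This is impossible, since $-u=\pm i$ gives $u^2=-1$.

\medskip
\emph{Step 3. The pattern has period $2M$.}

There is a bound root $x\in\mu_M\setminus\mu_s$, and we may assume $x^2\notin\mu_s$. This is automatic for $s=1$. For $s=2$ we pass to the partner if $x=\pm i$.

Neither $x\zeta$ nor $x/\zeta$ lies in $\mu_M$. They do not both lie in $Y$, by Eq.~(\ref{cap}) applied to their product $x^2$. So one of them is free. Eq.~(\ref{star}) gives $\lambda(x\zeta^{\pm2})=0$ for one choice of sign, and hence $\zeta\in\mu_{2M}$. This applies to every frequency outside $X$.

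Suppose $y\in Y\setminus\mu_2$ is a frequency. By Eq.~(\ref{cap}), $y\zeta$ lies in neither $\mu_{2M}$ nor $Y$. Both $y$ and $\zeta$ are free. So $V$ contains a real function made of exactly $\chi_y,\chi_{1/y}$, and one made of exactly $\chi_\zeta,\chi_{1/\zeta}$. Their product contains $\chi_{y\zeta}$ without cancellation, because none of $y,\zeta,y\zeta$ is $\pm1$. Then $y\zeta$ is a frequency outside both $X$ and $\mu_{2M}$, a contradiction. So all frequencies lie in $\mu_{2M}$.

\medskip
\emph{Step 4. The pattern is of type \textbf{P4}.}

Let $V^-=\{g\in V:T^Mg=-g\}$. It contains $\Pi_\zeta V$, so it is nonzero. By Step 2, all roots with $z^M=-1$ are free. Hence $V^-$ is invariant under every $T^j+T^{-j}$. Also, the projection $(1-T^M)/2$ preserves $V$. So translation by $M$ permutes the clusters, fixing some and exchanging the others in pairs.

Let $Z$ be the union of the fixed clusters. Choose one cluster $C$ from each exchanged pair. The functions $1_C-1_{C+M}$ form a basis of $V^-$, and we collect their values at $n$ in a vector $\mathbf{v}(n)$. On $Z$ this vector is zero. Off $Z$ it is a signed unit coordinate vector that identifies the cluster of $n$. Moreover $\mathbf{v}(n+M)=-\mathbf{v}(n)$.

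The operator $U$ is injective on $V^-$, since $M\not\equiv2\pmod4$ gives $(\pm i)^M\ne-1$. Therefore
\[
\mathbf{v}(n-1)+\mathbf{v}(n+1)=Q\,\mathbf{v}(n)
\]
with an invertible matrix $Q$. A nonzero sum of two vectors, each zero or a signed unit coordinate vector, determines its two terms. Thus, for $n\notin Z$,
\begin{equation}
\mathbf{v}(n)\ \text{determines}\ \{\mathbf{v}(n-1),\mathbf{v}(n+1)\}.
\label{det}
\end{equation}
If $Z$ were empty, this would give $UV\subset V$, and the pattern would be symmetric. So $Z$ is nonempty.

All functions in $V^-$ vanish at each $b\in Z$. Invariance under $T^j+T^{-j}$ then gives
\begin{equation}
\mathbf{v}(b+j)=-\mathbf{v}(b-j),\qquad b\in Z .
\label{odd}
\end{equation}
So $Z$ is invariant under reflection in each of its points. It is also $M$-periodic and is not all of $\mathbb{Z}$. Hence $Z=b+d\mathbb{Z}$, with $d\mid M$ and $d>1$.

Eq.~(\ref{odd}) at $b$ and at $b+d$ shows that $\mathbf{v}$ has period $2d$. Since $\mathbf{v}(n+M)=-\mathbf{v}(n)$, the quotient $M/d$ is odd and $\mathbf{v}(n+d)=-\mathbf{v}(n)$. Let $\rho(n)$ be the distance from $n$ to $Z$. We obtain
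\[
\mathbf{v}(n)=\operatorname{sgn}\Big(\sin\frac{\pi(n-b)}d\Big)\,\mathbf{v}(b+\rho(n)).
\]
By Eq.~(\ref{det}) and induction on $j$, if $\mathbf{v}(n)=\mathbf{v}(n')$ and $\rho(n)\le j$, then $\rho(n')\le j$. So $\mathbf{v}(n)$ determines $\rho(n)$. Two sites outside $Z$ therefore share a cluster exactly when they have the same $\rho$ and the same sign of the sine, that is, the same value of the sine. The clusters in $Z$ are $M$-periodic by definition. This is type \textbf{P4}, and Theorem B is proved. $\square$

\medskip
The list has several consequences.

\textbf{I}. It tells exactly when the two conjectures hold. In \textbf{P4} we have $d\geq3$, since $M\not\equiv2\pmod4$. If $Z$ is a single cluster, the clusters are the level sets of a sine wave, so the pattern is symmetric. Conversely, the sites $b+1$ and $b+d-1$ modulo $2d$ form one cluster. Each is next to exactly one node, and every node occurs in this way. So $UV\subset V$ forces $Z$ to be a single cluster.

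The nodes can be split precisely when $M/d>1$. Every period of a pattern in \textbf{P4} is a multiple of $2d$, which divides none of $M$, $2h$, $2h'$. Hence \textbf{P1}--\textbf{P3} give all patterns exactly when $M$ has no odd divisor strictly between $1$ and $M$. In other words, \textbf{the conjecture for the distances $1,\dots,r$ holds if and only if $2r+1$ is prime, and the conjecture for $1,3,\dots,2k-1$ holds if and only if $k$ is a power of two.}

\textbf{II}. It decides when symmetry is necessary on a ring. Let $s=1$ and $N\ge2r+3$. The set of sites within distance $r$ of $n$ has exactly one element outside the corresponding set for $n'$ precisely when $n'=n\pm1$. So rotations and reflections are the only symmetries of this ring. \textbf{The ring has a PaS pattern that does not come from symmetry if and only if}
\begin{equation}
\begin{gathered}
\gcd(N,j)\ge4\ \text{ for some } j\in\{r,\,r+1,\,2r+1\},\\
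\text{or}\qquad 6\mid N\ \text{ and }\ 3\mid r(r+1).
\end{gathered}
\label{crit}
\end{equation}

To prove sufficiency, first let $\ell=\gcd(N,j)\ge4$. Every pattern of period $\ell$ is in \textbf{P2} or \textbf{P3}. The one with the two clusters $\ell\mathbb{Z}$ and $\mathbb{Z}\setminus\ell\mathbb{Z}$ is exotic, since site $1$ is next to $\ell\mathbb{Z}$ and site $2$ is not. Next let $6\mid N$ and $3\mid h$. The repeated word $123145$ is in \textbf{P3}. It is exotic, since its two sites labeled $1$ lie between different pairs of labels.

For necessity, note that all patterns of period at most $3$ are symmetric. An exotic pattern in \textbf{P2} therefore needs $\gcd(N,M)\ge4$. In an exotic pattern in \textbf{P4}, the labels on $Z$ are not constant and have period $\gcd(N,M)$, so $\gcd(N,M)>d\ge3$. An exotic pattern in \textbf{P3} has period $\ell=\gcd(N,2h)\ge4$. If $\gcd(N,h)\le3$, then either $\ell=6$, which is the second line of Eq.~(\ref{crit}), or $\ell=4$ and $h\equiv2\pmod4$. In the last case $T^2$ preserves $V$. So does $U=4\Pi_1-1-T^2$, and the pattern is not exotic.

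For instance, take a single ring with the values $N=100$ and $r=40$ used in Ref.~\cite{ao}. Every partition of the residues modulo $20$ is admissible. With $r=41$, only symmetric patterns remain.

\textbf{III}. For the distances $1,\dots,r$, \textbf{every admissible pattern with at least $2r+2$ clusters is symmetric.} A pattern in \textbf{P2} has at most $M=2r+1$ clusters, and one in \textbf{P4} has at most $d-1+M/d\le M$. A pattern in \textbf{P3} has at most $2r+2$, with equality only for the residue classes modulo $2r+2$, which form a symmetric pattern. The bound is sharp for $r\ge2$. Merging the residues $0$ and $r+1$ modulo $2r+2$ gives a pattern in \textbf{P3} with $2r+1$ clusters, and the two merged sites lie between different pairs of labels. This replaces the threshold $3r+3$ of Ref.~\cite{la24} by the best possible one.

\medskip
In conclusion, symmetry is necessary for PaS on every connected, undirected, translation-invariant chain of finite range, apart from finitely many patterns. For uniform coupling over consecutive distances or consecutive odd distances, we have found all the exceptions. Each has one of three short periods, or is a standing wave whose nodes carry an arbitrary $M$-periodic pattern. The results concern existence, while stability depends on $\mathbf{f}$, $\varepsilon$ and $\Gamma$. Only Eq.~(\ref{adm}) was used, so they hold equally for coupled differential equations.

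\end{document}
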